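\documentclass[3p,preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{An Approximation Scheme for Selection under Stochastic Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of $n$ data items has an unknown value, drawn independently from a known distribution on an open interval, and can be queried at a cost.
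We want to identify the items of given ranks by adaptive queries of minimum expected total cost.
We show that the optimal decision tree can be approximated within a factor $1+\eps$ in time $f(\eps) \cdot \poly(n)$.
The costs, the distributions, the ranks and the number of ranks are all arbitrary, so the result covers the median, the $k$ smallest items, and every other split by rank up to full sorting.
This answers a question of Chaplick, Halldórsson, de Lima and Tonoyan.
For minimum spanning trees, about which they asked the same question, we show that no approximation scheme exists unless $\mathrm{NP} = \mathrm{RP}$, even with unit costs and uniform distributions.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Suppose that we monitor $n$ sensors and must report which one holds the median reading, or must divide the sensors into deciles.
Old readings confine each current value to an interval, and past behavior gives us a distribution on that interval.
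A fresh reading is exact, but it costs time or energy.
Most readings are unnecessary, because only values near a rank of interest matter.
However, the location of that rank depends on the values we have not read.
In which order should we read the sensors, if we want a correct answer at the least expected cost?

Computing with intervals that can be queried goes back to Kahan~\cite{kahan}, and the median was one of his first examples.
Selection was later studied by Feder {\em et al.}~\cite{feder}, by Gupta, Sabharwal and Sen~\cite{gupta}, and with parallel queries by Erlebach, Hoffmann and de Lima~\cite{rounds}.
The model has also been applied to sorting~\cite{sorting} and to spanning trees and matroids~\cite{cheapest,mst,megow}; the survey~\cite{survey} describes more problems.
Adaptive algorithms in this literature usually face values chosen by an adversary.
They are compared to an {\bf optimum query set}, the cheapest set of queries that certifies an answer for the actual values.
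Against this benchmark, selection with uniform costs has a $2$-competitive algorithm~\cite{gupta}.
Finding a minimum matroid base, and in particular the set of the $k$ smallest items, has a randomized $(1 + 1/\sqrt{2})$-competitive algorithm for arbitrary costs~\cite{megow}.
No randomized algorithm does better than $3/2$, already for two items.

Chaplick, Halldórsson, de Lima and Tonoyan~\cite{chaplick} introduced the stochastic version, in which the values are independent and their distributions are known.
The object of interest is then an {\bf optimal decision tree}, an adaptive strategy of minimum expected cost.
They computed such a tree for sorting in polynomial time.
For finding the minimum they gave a $1.5$-approximation, and an algorithm with expected ratio $1.4507$.
They closed by asking whether known distributions also allow guarantees better than the adversarial ones for the $k$-th smallest item and for minimum spanning trees.

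Bampis {\em et al.}~\cite{bampis} obtained the ratio $4/3$ for the minimum with uniform costs.
They also showed that even the optimal decision tree can cost almost $4/3$ times as much as the optimum query set, in expectation.
To get below $4/3$, an analysis therefore has to compare against the optimal decision tree itself.

\paragraph{Our results}
We consider the general selection problem: given a set of ranks, split the items at those ranks.
We prove that it has an efficient polynomial-time approximation scheme (Theorem~\ref{teo:main}).
For every $\eps > 0$, a deterministic algorithm chooses its queries in time $f(\eps) \cdot \poly(n)$, always returns a correct answer, and has expected cost at most $1+\eps$ times that of an optimal decision tree.
The function $f$ is doubly exponential in $\poly(1/\eps)$.
It depends neither on the ranks nor on their number, and the costs and distributions are arbitrary.
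In particular, the question of~\cite{chaplick} has a positive answer for the $k$-th smallest item, with a ratio arbitrarily close to~$1$ for every~$k$.

The methods of~\cite{chaplick} use features of the two extreme cases.
For the minimum, an optimal tree is described by one permutation of the items.
For sorting, one query and its consequences separate the instance into independent parts.
For the median, a queried value can move the region of interest to the left or to the right, and a later value can move it back.

Our proof has three steps.
We first query the items that are very likely to be needed anyway.
We show that afterwards only $\Oh(\log(1/\eps))$ values, in expectation, can affect any given rank.
Second, we show that the ranks then interact so weakly that the instance can be cut cheaply into pieces with a bounded number of ranks.
Third, we pack the items of a piece into a bounded number of bundles, and prove that querying whole bundles can imitate any decision tree.

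For minimum spanning trees we prove that there is a constant $c > 1$ such that approximating the optimal expected cost within a factor~$c$ is NP-hard (Theorem~\ref{teo:mst}).
No polynomial-time algorithm achieves ratio~$c$ with its queries unless $\mathrm{NP} = \mathrm{RP}$.
So the scheme does not extend from uniform matroids to graphic ones.
We do not improve the approximation ratio for spanning trees, and that half of the question of~\cite{chaplick} is not settled here.

\paragraph{Other related work}
Several of our ingredients have precedents.
Querying the items that are mandatory with high probability is the first step of the threshold algorithm of Bampis {\em et al.}~\cite{bampis}.
Making the orders by left and by right endpoints agree on a solution is the preprocessing of Megow, Meißner and Skutella~\cite{megow}.
Both papers query a vertex cover and then finish with mandatory items, as we do.
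Our choice of where to cut the instance follows Baker's shifting technique~\cite{baker}.
Policies that act on blocks of items are due to Bhalgat, Goel and Khanna~\cite{bhalgat}, and Li and Yuan~\cite{liyuan} combined them with Poisson approximation; see also~\cite{fu,segev}.
Most of our work goes into bringing selection to a form where an argument of this kind applies.
At the outset, the state of a tree involves counts at up to $2n$ endpoints, and rare events can dominate its cost.

Other stochastic query problems include set selection~\cite{setselection} and finding an approximate minimizer, for which Al-Thani and Nagarajan~\cite{althani} give constant-factor approximations.
Diwan {\em et al.}~\cite{diwan} study spanning trees with random weights in $\{0,1\}$, and show in that model that computing the optimal expected cost exactly is \#P-hard.
For recent work on spanning trees with adversarial weights, see~\cite{ghasemi}.

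\paragraph{Organization of the paper}
In Section~\ref{sec:selection} we develop the approximation scheme for selection.
Section~\ref{sec:mst} contains the hardness result for spanning trees, and Section~\ref{sec:future} lists open questions.

\section{Selection}
\label{sec:selection}

An instance has $n$ items with real values $v_1, \ldots, v_n$.
An {\bf uncertain} item~$i$ has an open interval $I_i = (\ell_i, r_i)$ that contains~$v_i$, and a query cost $w_i > 0$.
A {\bf known} item has $\ell_i = r_i = v_i$.
A query turns an uncertain item into a known one, so what is left after some queries is again an instance.
We write $w(Q) = \sum_{i \in Q} w_i$.
The values are independent random variables.
We assume that $\Prob[v_i < t]$ and $\Prob[v_i \leq t]$ are available for every endpoint~$t$ of the input, and we measure time in arithmetic operations.

We are also given a set $K \subseteq \{1, \ldots, n-1\}$ of {\bf cuts}.
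Cut~$k$ is {\bf solved} if there are $k$ items whose right endpoints are at most the left endpoints of all other items.
This is exactly when we can name $k$ smallest items with no further query.
For given values, a query set is {\bf feasible} if querying it solves every cut in~$K$.
Thus $K = \{1\}$ asks for the minimum, $K = \{k\}$ for the $k$ smallest items, $K = \{k-1, k\}$ for the $k$-th smallest item,\footnote{If the values are distinct, as they almost surely are for continuous distributions, then certifying that an item has rank~$k$ is the same as solving these two cuts.} and $K = \{1, \ldots, n-1\}$ for the sorted order.

A {\bf decision tree} chooses each query according to the earlier answers, and always ends with a feasible set.
A {\bf partial tree} may stop at any time.
We denote by $\opt(\Ical)$, or simply $\opt$, the minimum expected cost of a decision tree for instance~$\Ical$.
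Randomization does not lower an expected cost, since we can fix the best random choices.
A tree can be exponentially large, so an algorithm only computes the path that it follows.

Let $v_{(1)} \leq \cdots \leq v_{(n)}$ be the sorted values, and let $G_k = [v_{(k)}, v_{(k+1)}]$ be the {\bf gap} of cut~$k$.

\begin{lemma}
\label{lemma:gap}
For any values, cut~$k$ is solved if and only if some point $z \in G_k$ lies in the interval of no uncertain item.
In this case, if we sort the items by $(\ell_i + r_i)/2$, then the first~$k$ have $r_i \leq z$ and the others have $\ell_i \geq z$.
\end{lemma}

\begin{proof}
If the cut is solved, take for~$z$ the largest right endpoint of the $k$ items in the definition.
Conversely, given~$z$, each item is certainly smaller than~$z$, known to equal~$z$, or certainly larger than~$z$.
Sorting by midpoints lists the three kinds in this order.
Since $z \in G_k$, at most~$k$ items are of the first kind, and at least~$k$ are of the first two kinds.
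\qed
\end{proof}

In particular, feasibility depends only on the positions of the values relative to the input endpoints, so an optimal tree exists.

\begin{definition}
An uncertain item~$i$ is {\bf $k$-mandatory} if $G_k \subseteq I_i$.
It is {\bf mandatory} if it is $k$-mandatory for some $k \in K$.
We denote the random set of mandatory items by~$Z$.
\end{definition}

By Lemma~\ref{lemma:gap}, every feasible set contains~$Z$.
Querying some items does not change whether another item is mandatory.
A solved cut stays solved and makes no item mandatory, so we can ignore it.
The next lemma lets us analyze an algorithm in phases.

\begin{lemma}
\label{lemma:phases}
Suppose that a partial tree queries the set~$A$ and leaves the instance~$\Ical'$.
If~$Q^*$ is the set that an optimal tree queries on the same values, then $\Exp[\opt(\Ical')] \leq \Exp[w(Q^* \setminus A)]$.
\end{lemma}

\begin{proof}
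Given the answers received, the other values are still independent and have their original distributions.
One decision tree for~$\Ical'$ is to follow the optimal tree, reusing the answers that we already have.
\qed
\end{proof}

\subsection{Reduced instances}
\label{sec:reduced}

Fix $\eps \leq 1/2$ such that $1/\eps$ is an integer.
An instance is {\bf reduced} if $\Prob[i \in Z] < 1 - \eps$ for every uncertain item~$i$.
To {\bf reduce} an instance, we query an item that violates this condition, update the probabilities, and repeat.
The probabilities are easy to compute.
Item~$i$ is mandatory if and only if
\begin{displaymath}
|\{j : v_j \leq \ell_i\}| < k < |\{j : v_j < r_i\}| \qquad \mbox{for some } k \in K,
\end{displaymath}
and the joint distribution of the two counts is found in time $\Oh(n^3)$ by adding one item at a time.

In a reduced instance, each unsolved cut has a natural candidate solution, and few values can disturb it.

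\begin{lemma}
\label{lemma:structure}
For each unsolved cut~$k$ of a reduced instance, we can partition the items into sets $L_k$ and~$H_k$ with $|L_k| = k$ such that the following holds, where $a_k = \min_{j \in H_k} \ell_j$ and $b_k = \max_{i \in L_k} r_i$.
\begin{enumerate}[(a)]
\item If $k < k'$ are unsolved cuts, then $L_k \subset L_{k'}$.
\item We always have $\ell_i < v_{(k)}$ for uncertain $i \in L_k$, and $v_{(k+1)} < r_j$ for uncertain $j \in H_k$.
\item We have $a_k < b_k$. Known values are at most~$a_k$ in~$L_k$ and at least~$b_k$ in~$H_k$.
\item Call $i \in L_k$ {\bf displaced} for~$k$ if $v_i > a_k$, and $j \in H_k$ displaced for~$k$ if $v_j < b_k$.
With probability at least~$\eps^2$ no item is displaced for~$k$, and the expected number of displaced items is at most $2\ln(1/\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The {\em left order} sorts the items by left endpoint, with known items before uncertain ones in case of a tie.
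The {\em right order} sorts them by right endpoint, with known items after uncertain ones in case of a tie.
Other ties are broken by index.
Let $L_k$ be the first~$k$ items of the left order and $H_k$ the last $n-k$ items of the right order.
This gives~(a).
If $i \in L_k$ is uncertain, then every item with value at most~$\ell_i$ precedes~$i$ in the left order, so there are fewer than~$k$ such items.
This and the symmetric argument give~(b).

Suppose that $i \in L_k \cap H_k$.
If~$i$ is uncertain, then by~(b) it is always mandatory, and the instance is not reduced.
If~$i$ is known, then at least $n-k+1$ items have left endpoint at least~$v_i$, and at least $k+1$ items have right endpoint at most~$v_i$.
Hence $G_k = \{v_i\}$ for all values.
Either an uncertain interval contains~$v_i$, and its item is always mandatory, or cut~$k$ is solved.
Both are excluded, so $L_k$ and~$H_k$ are disjoint and partition the items.

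We have $a_k < b_k$ because the cut is unsolved.
As $L_k$ precedes~$H_k$ in both orders, $\ell_i \leq a_k$ for $i \in L_k$ and $r_j \geq b_k$ for $j \in H_k$.
This proves~(c).

By~(c), all values in~$L_k$ are smaller than~$b_k$, and an item $i \in L_k$ with $r_i = b_k$ is uncertain.
If some item of~$H_k$ is displaced, then $v_{(k+1)} < r_i$, so~$i$ is mandatory by~(b).
Therefore no item of~$H_k$ is displaced with probability more than~$\eps$.
The same holds for~$L_k$.
If $q_j$ is the probability that item~$j$ is displaced, then independence gives $\eps^2 \leq \prod_j (1 - q_j) \leq \exp(-\sum_j q_j)$, which proves~(d).
\qed
\end{proof}

For an unsolved cut~$k$ and a point $z \in [a_k, b_k]$, let
\begin{displaymath}
D_k(z) = \{i \in L_k : r_i > z\} \cup \{j \in H_k : \ell_j < z\}.
\end{displaymath}
We call such a set a {\bf $k$-cover}.
It is nonempty, it consists of uncertain items, and it includes every item whose interval contains~$z$.
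There are $\Oh(n)$ different $k$-covers, and we let~$V_k$ be the cost of the cheapest one.

For example, take $k = 2$ and the intervals $I_1 = (0,4)$, $I_2 = (1,5)$, $I_3 = (2,6)$ and $I_4 = (3,7)$.
Then $L_2 = \{1,2\}$, $a_2 = 2$ and $b_2 = 5$, and the minimal covers are $D_2(2) = \{1,2\}$ and $D_2(5) = \{3,4\}$.
If we query the first and find $v_1 = 1$ and $v_2 = 2.5$, then the cut is not yet solved.
But item~$3$ is now certain to be mandatory, and querying it solves the cut.
This is what happens in general.

\begin{lemma}
\label{lemma:cover}
Let~$k$ be an unsolved cut of a reduced instance.
\begin{enumerate}[(a)]
\item Every feasible set contains a $k$-cover.
\item Once the queried items include a $k$-cover, we can solve cut~$k$ in polynomial time by querying only mandatory items.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)
Let~$Q$ be feasible, and let $z \in G_k$ lie in no unqueried interval.
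Let~$z'$ be the point of $[a_k, b_k]$ closest to~$z$.
If $i \in L_k$ and $r_i > z'$, then $z' < b_k$, so $z \leq z'$.
Lemma~\ref{lemma:structure}(b) now gives $\ell_i < v_{(k)} \leq z < r_i$, so $i \in Q$.
The argument for~$H_k$ is symmetric, and thus $D_k(z') \subseteq Q$.

(b)
Suppose that $D_k(z)$ has been queried.
No unqueried interval contains~$z$, so we know how each value compares to~$z$.
If $z \in G_k$, then the cut is solved.
Otherwise assume by symmetry that $v_{(k+1)} < z$.
All unqueried intervals of~$H_k$ lie to the right of~$z$.
Let~$i$ be an unqueried uncertain item of~$L_k$ with largest right endpoint; note that $r_i \leq z$.
No unqueried interval contains~$r_i$, so we can tell whether $v_{(k+1)} < r_i$.
If so, then~$i$ is mandatory by Lemma~\ref{lemma:structure}(b), and we query it and repeat.
If not, or if there is no such~$i$, then the point $v_{(k+1)}$ lies in no unqueried interval, and the cut is solved.
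\qed
\end{proof}

One item may belong to covers of many cuts, so Lemma~\ref{lemma:cover}(a) alone does not bound $\sum_k V_k$.
However, cuts that have no displaced item can hardly share their covers.

\begin{lemma}
\label{lemma:sum}
In a reduced instance, $\sum_k V_k \leq 2 \cdot \opt / \eps^2$, where the sum is over the unsolved cuts.
\end{lemma}

\begin{proof}
Fix the values, and call an unsolved cut {\em calm} if no item is displaced for it.
Let $k < k'$ be calm cuts.
There is an item $j \in L_{k'} \cap H_k$, and it satisfies $b_k \leq v_j \leq a_{k'}$.
Every $i \in L_k$ therefore has $r_i \leq a_{k'}$ and belongs to no $k'$-cover.
Likewise, no item of~$H_{k'}$ belongs to a $k$-cover.
Consequently an item belongs to covers of at most two calm cuts, one for which it is on the lower side and one for which it is on the upper side.
By Lemma~\ref{lemma:cover}(a), every feasible set costs at least $\frac{1}{2} \sum_{k \text{ calm}} V_k$.
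Each unsolved cut is calm with probability at least~$\eps^2$, and the claim follows by taking expectations.
\qed
\end{proof}

\subsection{A coarse model for few cuts}
\label{sec:coarse}

In this subsection and the next, the instance is reduced and has between $1$ and $m = \eps^{-3}$ unsolved cuts.
The index~$k$ ranges over these cuts.
We scale the costs so that $\sum_k V_k = 1$, and we put $\delta = \eps^6$.
By Lemma~\ref{lemma:sum},
\begin{equation}
\label{eq:scale}
m\delta = \eps^3 \leq 2\eps \cdot \opt,
\end{equation}
so we can afford additive errors of order~$\eps^3$.

Lemma~\ref{lemma:cover} gives a simpler view of the problem.
Every tree pays for~$Z$.
What remains is to query a cover of each cut while spending as little as possible outside~$Z$, and answers are useful only for predicting~$Z$.
We now describe the covers and the set~$Z$ approximately, by a bounded amount of data.

Each cut~$k$ has two lists.
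The {\bf lower list} contains the items $i \in L_k$ with $r_i > a_k$, by non-increasing right endpoint.
The {\bf upper list} contains the items $j \in H_k$ with $\ell_j < b_k$, by non-decreasing left endpoint.
A $k$-cover consists of a prefix of each list.
So does the set of $k$-mandatory items.
Indeed, by Lemma~\ref{lemma:structure}, an uncertain $i \in L_k$ is $k$-mandatory if and only if $r_i > v_{(k+1)}$, and we always have $v_{(k+1)} > a_k$; the upper list is symmetric.

For each list and each integer~$t$ with $0 \leq t\delta \leq \eps^{-2}$, we mark the longest prefix of cost at most~$t\delta$ and the shortest prefix of cost at least~$t\delta$, if there is one.
The marked prefixes are called {\bf checkpoints}, and we regard checkpoints of different lists as different.
Their set~$\Pcal$ has size $\poly(1/\eps)$.
For every prefix~$P$ with $w(P) \leq \eps^{-2}$, its list has checkpoints $P^-$ and~$P^+$ with
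\begin{equation}
\label{eq:sandwich}
P^- \subseteq P \subseteq P^+, \qquad w(P \setminus P^-) \leq \delta, \qquad w(P^+ \setminus P) \leq \delta.
\end{equation}

The {\bf signature} of item~$i$ is a random vector $X_i \in \{-1, 0, 1\}^{\Pcal}$ that depends only on~$v_i$.
Let~$P$ be a nonempty checkpoint of cut~$k$, and let~$e$ be its last item.
If~$P$ comes from the lower list, we use the definition on the left, and otherwise the one on the right:
\begin{displaymath}
X_i(P) = \begin{cases}
 1, & \mbox{if } i \in H_k \mbox{ and } v_i < r_e, \\
 -1, & \mbox{if } i \in L_k \mbox{ and } v_i \geq r_e, \\
 0, & \mbox{otherwise,}
\end{cases}
\qquad\qquad
X_i(P) = \begin{cases}
 1, & \mbox{if } i \in L_k \mbox{ and } v_i > \ell_e, \\
 -1, & \mbox{if } i \in H_k \mbox{ and } v_i \leq \ell_e, \\
 0, & \mbox{otherwise.}
\end{cases}
\end{displaymath}
For an empty checkpoint, $X_i(P) = 0$.
Let $X = \sum_i X_i$.
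In the first case exactly $k + X(P)$ values are smaller than~$r_e$, and in the second exactly $n - k + X(P)$ values are larger than~$\ell_e$.
In both cases, $X(P) > 0$ if and only if all items of~$P$ are $k$-mandatory.
For an integer vector~$x$, let $\tilde{Z}(x)$ be the union of the checkpoints~$P$ with $x(P) > 0$.
Applying~(\ref{eq:sandwich}) to the mandatory prefix of each of the at most $2m$ lists, we get
\begin{equation}
\label{eq:ztilde}
\tilde{Z}(X) \subseteq Z, \qquad \mbox{and} \qquad w(Z \setminus \tilde{Z}(X)) \leq 2\eps^3 \quad \mbox{if } w(Z) \leq \eps^{-2}.
\end{equation}
Let $h_i = \Prob[X_i \neq 0]$.
An item with a nonzero signature is displaced for some cut, so Lemma~\ref{lemma:structure}(d) gives
\begin{equation}
\label{eq:lambda}
\sum_i h_i \leq \Lambda := 2m \ln(1/\eps).
\end{equation}

Let~$\Dcal_k$ be the family of sets that contain a $k$-cover and are the union of one checkpoint from each list of~$k$.
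We define the {\bf loss} of a query set~$Q$ as $F(Q, X)$, where
\begin{displaymath}
F(Q, x) = w(Q \setminus \tilde{Z}(x)) + \sum_k \min_{D \in \Dcal_k} w(D \setminus Q).
\end{displaymath}
By~(\ref{eq:sandwich}), the second term is at most $\sum_k (V_k + 2\delta) \leq 1 + 2\eps^3$.
In particular, $0 \leq F(Q,x) \leq w(Q) + 2$.

\begin{lemma}
\label{lemma:extend}
After querying any set~$Q$, we can solve all cuts in polynomial time so that the total cost, including~$Q$, is at most $w(Z) + F(Q, X)$.
\end{lemma}

\begin{proof}
For each~$k$, query the rest of the set $D \in \Dcal_k$ that minimizes $w(D \setminus Q)$.
Then finish by Lemma~\ref{lemma:cover}(b), which costs at most $w(Z \setminus Q)$.
By~(\ref{eq:ztilde}), we have $w(Q) + w(Z \setminus Q) = w(Z) + w(Q \setminus Z) \leq w(Z) + w(Q \setminus \tilde{Z}(X))$.
\qed
\end{proof}

It thus suffices to find a partial tree with small expected loss.
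Such a tree can ignore items that are very expensive, and items that lie in no checkpoint and give very little information for their cost.
Let~$U$ be the set of uncertain items~$i$ such that $w_i \leq 1/\eps$ and, in addition, $i$ lies in a checkpoint or $h_i \geq \delta w_i$.
A checkpoint without its last item costs at most $\eps^{-2}$, and the checkpoints of one list are nested.
Hence
\begin{equation}
\label{eq:size}
\sum_{i \in U} (w_i + h_i) \leq S := 2m(\eps^{-2} + \eps^{-1}) + \Lambda/\delta + \Lambda.
\end{equation}
Note that $2 \leq S \leq \poly(1/\eps)$, and that $0 \leq F(Q,x) \leq 2S$ for every $Q \subseteq U$.

\begin{lemma}
\label{lemma:truncate}
There is a partial tree that queries only items of~$U$, branches only on their signatures, and has expected loss at most $(1 + 2\eps) \cdot \opt - \Exp[w(Z)] + 5\eps^3$.
\end{lemma}

\begin{proof}
Follow an optimal tree, but stop before any query that would bring the cost above~$1/\eps$.
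Let~$Q$ be the set queried, and $Q^* \supseteq Q \cup Z$ the set that the optimal tree would have queried.

Consider the first term of $F(Q, X)$.
If $w(Z) \leq \eps^{-2}$, then by~(\ref{eq:ztilde}) it is at most $w(Q^* \setminus Z) + 2\eps^3$.
Otherwise it is at most $1/\eps \leq \eps \cdot w(Z) \leq \eps \cdot w(Q^*)$.
Now consider the second term.
If $Q = Q^*$, then for each~$k$ the set~$Q$ contains a $k$-cover of cost at most~$1/\eps$, so by~(\ref{eq:sandwich}) the term is at most~$2\eps^3$.
Otherwise $w(Q^*) > 1/\eps$, and the term is at most $1 + 2\eps^3 \leq \eps \cdot w(Q^*) + 2\eps^3$.
In all cases,
\begin{displaymath}
F(Q, X) \leq (1 + 2\eps) \cdot w(Q^*) - w(Z) + 4\eps^3.
\end{displaymath}

Next, replace each answer~$v_i$ by a fresh sample from the distribution of~$v_i$ conditioned on~$X_i$.
This preserves the joint distribution of $Q$ and~$X$.
After fixing the best random choices, we have a partial tree that branches only on signatures and still never spends more than~$1/\eps$.

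Finally, whenever this tree asks for an item $i \notin U$, skip the query and continue as if $X_i = 0$.
Such an item has $w_i \leq 1/\eps$, so it lies in no checkpoint and has $h_i < \delta w_i < 1$.
The decision to query~$i$ is independent of~$X_i$.
Hence the probability that the tree asks for some $i \notin U$ with $X_i \neq 0$ is at most $\delta \cdot \Exp[w(Q)] \leq \delta/\eps$.
If this does not happen, then the new tree queries $Q \cap U$, and its loss is no larger.
In any case its loss is at most $1/\eps + 2 \leq 2/\eps$.
So the expected loss grows by at most $2\delta/\eps^2 \leq \eps^3$.
\qed
\end{proof}

\subsection{Querying in bundles}
\label{sec:bundles}

The set~$U$ has bounded cost, but it may contain many items.
We show that, for the cheap items that rarely have a nonzero signature, it only matters how much of each kind is queried.

The {\bf type} of an item is the set of checkpoints that contain it.
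There are at most $(|\Pcal| + 1)^{2m}$ types.
We identify a type~$\tau$ with the set of its items.
The sets $\tilde{Z}(x)$ and the members of each~$\Dcal_k$ are unions of types, so
\begin{equation}
\label{eq:lipschitz}
|F(Q, x) - F(Q', x)| \leq (m+1) \sum_{\tau} |w(Q \cap \tau) - w(Q' \cap \tau)|.
\end{equation}

Let~$\Sigma$ be the set of possible nonzero signatures.
A signature is determined by the side of each cut on which the item lies, and by the position of its value relative to at most $|\Pcal|$ endpoints.
By Lemma~\ref{lemma:structure}(a), $|\Sigma| \leq (m+1)(2|\Pcal| + 1)$.
The {\bf profile} of $i \in U$ is the vector with coordinates $w_i$ and $\Prob[X_i = s]$ for $s \in \Sigma$.
Its {\bf size} $\mu_i = w_i + h_i$ is the sum of these coordinates, and we write $\mu(A) = \sum_{i \in A} \mu_i$.

Let $\gamma = \delta / S^2$.
We fix a set of $2^{\poly(1/\eps)}$ probability vectors with $|\Sigma| + 1$ coordinates, such that every probability vector is within distance~$\gamma$ of one of them in the $1$-norm.
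The {\bf direction} of item~$i$ is the one closest to its profile divided by~$\mu_i$.
Let~$\Gamma$ be the number of types times the number of directions, and let $\beta = \gamma / \Gamma$.

An item of~$U$ is {\bf large} if $\mu_i > \beta$, and {\bf small} otherwise.
A {\bf group} consists of all small items with a given type and direction, so there are at most~$\Gamma$ groups.
We now partition~$U$ into {\bf bundles}.
Each large item is a bundle by itself.
In each group we take the items in any order, and close a bundle as soon as its size reaches~$\beta$; the items left at the end form one more bundle.
A bundle of small items has size at most~$2\beta$.
By~(\ref{eq:size}), there are at most $S/\beta + \Gamma = 2^{\poly(1/\eps)}$ bundles.

A {\bf bundle tree} is a partial tree that queries whole bundles, and branches only on the sum of the signatures in each queried bundle.

\begin{lemma}
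\label{lemma:bundle}
Let~$T$ be a partial tree that queries only items of~$U$ and branches only on their signatures.
There is a bundle tree whose expected loss exceeds that of~$T$ by at most~$5\eps^3$.
\end{lemma}

\begin{proof}
We first pass to a {\em Poisson model}.
If a small item~$i$ has direction $(c, (u_s)_{s \in \Sigma})$, we replace its signature by $\sum_{s \in \Sigma} N_{i,s} \cdot s$, where the $N_{i,s}$ are independent Poisson variables with means $\mu_i u_s$.
The costs and all other signatures stay the same.
A Bernoulli variable and a Poisson variable with the same mean~$h$ can be coupled so that they differ with probability at most~$h^2$ (see~\cite{lecam}).
Poisson variables with means $\lambda$ and~$\lambda'$ can be coupled so that they differ with probability at most $|\lambda - \lambda'|$.
The first fact lets us replace~$X_i$ by independent Poisson counts with means $\Prob[X_i = s]$, and the second lets us change these means to $\mu_i u_s$.
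So the old and the new signature of~$i$ differ with probability at most $h_i^2 + \gamma \mu_i \leq (\beta + \gamma) \mu_i$.
We let a tree stop if it receives an answer for which it has no branch.
Since losses lie in $[0, 2S]$, the expected loss of~$T$, or of any bundle tree, differs between the two models by at most
\begin{equation}
\label{eq:transfer}
2S \cdot (\beta + \gamma) S \leq 4\delta.
\end{equation}

We now construct a randomized bundle tree~$T'$ in the Poisson model.
For each group~$g$, with direction $(c, (u_s)_{s \in \Sigma})$, consider the process
\begin{displaymath}
\Pi_g(t) = \sum_{s \in \Sigma} N_{g,s}(t) \cdot s, \qquad 0 \leq t \leq \mu(g),
\end{displaymath}
where the $N_{g,s}$ are independent Poisson processes with rates~$u_s$.
Divide $[0, \mu(g)]$ into consecutive segments whose lengths are the sizes of the bundles of~$g$.
The sums of these bundles are distributed as the increments of~$\Pi_g$ on the segments.
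The behavior and the loss of a bundle tree depend on the signatures in~$g$ only through these sums, so we may identify the sums with the increments.
When~$T'$ queries a bundle, it learns the increment on its segment, and then samples the path of~$\Pi_g$ on that segment conditioned on the increment.
We may therefore assume that querying a bundle reveals all increments of~$\Pi_g$ within its segment.

The tree~$T'$ simulates~$T$.
If~$T$ asks for a large item, then~$T'$ queries it and passes on the answer.
Suppose that~$T$ asks for a small item~$i$ of group~$g$, and that the items of~$g$ it has asked for before have total size~$t$.
Then~$T'$ queries further bundles of~$g$, in order, until their segments cover $[0, t + \mu_i]$, and answers
\begin{displaymath}
\Pi_g(t + \mu_i) - \Pi_g(t).
\end{displaymath}
It stops when~$T$ stops.
Let~$Q$ be the set of items that~$T$ asked for, and~$Q'$ the set that~$T'$ really queried.

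The process~$\Pi_g$ has independent and stationary increments.
So each answer is independent of the earlier answers and has the distribution of the signature that~$T$ asked for.
When~$T$ stops, the remaining increment $\Pi_g(\mu(g)) - \Pi_g(\mu(Q \cap g))$ is, given all answers, distributed as the sum of the signatures of $g \setminus Q$, independently for different groups.
Therefore the pair $(Q, X)$ has the same distribution as in a true run of~$T$ in the Poisson model.

It remains to compare $Q$ and~$Q'$.
They contain the same large items.
In a group~$g$ with direction $(c, (u_s)_{s \in \Sigma})$, we have $0 \leq \mu(Q' \cap g) - \mu(Q \cap g) \leq 2\beta$, and $|w(A) - c \cdot \mu(A)| \leq \gamma \mu(g)$ for every $A \subseteq g$.
Since $c \leq 1$, it follows that $|w(Q' \cap g) - w(Q \cap g)| \leq 2\beta + 2\gamma\mu(g)$.
By~(\ref{eq:lipschitz}),
\begin{displaymath}
F(Q', X) - F(Q, X) \leq (m+1)(2\beta\Gamma + 2\gamma S) \leq 8m\gamma S \leq 4\eps^3.
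\end{displaymath}
We fix the best random choices of~$T'$ and apply~(\ref{eq:transfer}) to both trees.
The total error is at most $4\eps^3 + 8\delta \leq 5\eps^3$.
\qed
\end{proof}

\begin{proposition}
\label{prop:core}
A reduced instance with at most $\eps^{-3}$ unsolved cuts can be solved with expected cost at most $(1 + 24\eps) \cdot \opt$, in time $2^{2^{\poly(1/\eps)}} \cdot \poly(n)$.
\end{proposition}

\begin{proof}
We optimize over bundle trees, after bounding the number of possible answers.
Treat the items outside~$U$ as one more bundle, which may not be queried.
Let $R = \lceil 2S\Lambda/\eps^3 \rceil$.
The {\em report} of a bundle is the sum of its signatures if at most~$R$ of them are nonzero, and is~$\bot$ otherwise.
The reports are independent, and each takes at most $(2R+1)^{|\Pcal|} + 1$ values.
We compute the distribution of a report by adding one item at a time, keeping track of the partial sum and of the number of nonzero signatures.

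Define the modified loss of~$Q$ to be $F(Q, X)$ if no bundle has report~$\bot$, and $F(Q, 0)$ otherwise.
It is a function of~$Q$ and the reports.
It is never smaller than the loss, because $\tilde{Z}(0) = \emptyset$.
Backward induction finds a tree that queries bundles, branches on their reports, and minimizes the expected modified loss.
A state consists of the queried bundles and their reports, so there are $2^{2^{\poly(1/\eps)}}$ states.

One candidate is the bundle tree given by Lemmas~\ref{lemma:truncate} and~\ref{lemma:bundle}, changed to stop when it sees~$\bot$.
By~(\ref{eq:lambda}) and Markov's inequality, some report is~$\bot$ with probability at most $\Lambda/R$, and this event contributes at most $2S\Lambda/R \leq \eps^3$.
So the tree that we compute has expected loss at most $(1 + 2\eps) \cdot \opt - \Exp[w(Z)] + 11\eps^3$.
We run it and finish by Lemma~\ref{lemma:extend}.
The expected cost is at most $(1 + 2\eps) \cdot \opt + 11\eps^3$, which by~(\ref{eq:scale}) is at most $(1 + 24\eps) \cdot \opt$.
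\qed
\end{proof}

\subsection{Allowing any number of cuts}
\label{sec:scheme}

A solved cut separates the items into two independent instances.
By Lemma~\ref{lemma:sum}, we can afford to query a cheapest cover of one in every $m = \eps^{-3}$ unsolved cuts.
This leads to the following algorithm.

\begin{enumerate}
\item Reduce the instance.
\item Number the unsolved cuts in increasing order, and divide them into $m$ classes by their numbers modulo~$m$.
Choose a class~$K'$, possibly empty, that minimizes $\sum_{k \in K'} V_k$.
Query a cheapest $k$-cover for each $k \in K'$.
\item Solve the cuts of~$K'$ by querying mandatory items, as in Lemma~\ref{lemma:cover}(b).
\item Reduce the instance again.
\item Sort the items by midpoint, and split this order into pieces at the cuts of~$K'$.
Solve each piece, with the cuts that fall inside it, by Proposition~\ref{prop:core}.
\end{enumerate}

\begin{theorem}
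\label{teo:main}
For every $\eps > 0$, there is a deterministic algorithm for selection under stochastic uncertainty, with arbitrary query costs, distributions and set of cuts, whose expected query cost is at most $(1+\eps) \cdot \opt$.
It runs in time $2^{2^{\poly(1/\eps)}} \cdot \poly(n)$.
\end{theorem}

\begin{proof}
We show that the algorithm above has ratio $1 + 26\eps$; the theorem follows by rescaling~$\eps$.
Let $\Ical_1$ and~$\Ical_4$ be the instances left after Steps~1 and~4.

We first justify Step~5.
By Lemma~\ref{lemma:gap}, each cut of~$K'$ has a point that separates the items before it from the items after it.
So the gap of a cut inside a piece is the corresponding gap among the values of that piece, and it meets no uncertain interval of another piece.
It follows that a set is feasible for~$\Ical_4$ if and only if its part in each piece is feasible for that piece.
It also follows that an item is mandatory in~$\Ical_4$ if and only if it is mandatory in its piece.
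Thus every piece is reduced, and by Step~2 it has fewer than~$m$ unsolved cuts.
A decision tree for~$\Ical_4$ yields a randomized tree for each piece, if we sample the values of the other pieces ourselves.
So the optima of the pieces sum to at most $\opt(\Ical_4)$.
Given~$\Ical_4$, the expected cost of Step~5 is therefore at most $(1 + 24\eps) \cdot \opt(\Ical_4)$.

Let~$Q^*$ be the set queried by an optimal tree for the original instance, and let~$A$ be the set queried in Steps~1, 3 and~4.
When we query an item of~$A$, it is mandatory with probability at least $1 - \eps$ given the earlier answers.
Hence $\Prob[i \in A \cap Z] \geq (1-\eps) \cdot \Prob[i \in A]$ for every item~$i$.
As $Z \subseteq Q^*$, we obtain
\begin{displaymath}
\Exp[w(A)] \leq (1 + 2\eps) \cdot \Exp[w(Q^* \cap A)].
\end{displaymath}
By Lemma~\ref{lemma:sum}, Step~2 costs at most $2 \cdot \opt(\Ical_1) / (m\eps^2) = 2\eps \cdot \opt(\Ical_1)$.
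Lemma~\ref{lemma:phases} gives $\Exp[\opt(\Ical_1)] \leq \opt$ and $\Exp[\opt(\Ical_4)] \leq \Exp[w(Q^* \setminus A)]$.
The total expected cost is thus at most
\begin{displaymath}
(1 + 2\eps) \cdot \Exp[w(Q^* \cap A)] + 2\eps \cdot \opt + (1 + 24\eps) \cdot \Exp[w(Q^* \setminus A)] \leq (1 + 26\eps) \cdot \opt.
\end{displaymath}
Steps~1--4 take polynomial time, and there are at most~$n$ pieces.
\qed
\end{proof}

\subsection{Why simpler strategies do not suffice}

Lemma~\ref{lemma:cover} suggests two shortcuts.
One is to choose the best cover in advance and then query mandatory items.
The other is to query always the first item of one of the two lists.
Both lose a constant factor.

Take the four intervals of Section~\ref{sec:reduced} with $K = \{2\}$.
Let~$w_1$ be negligible and $w_2 = w_3 = w_4 = 1$.
Let~$v_1$ be $1$ or~$3.5$ with equal probability, and let $v_2 = 1.5$ and $v_3 = v_4 = 5.5$ with probability close to~$1$.
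We can query item~$1$, and then query item~$2$ if $v_1 = 1$, or items~$3$ and~$4$ otherwise.
This costs about~$3/2$ in expectation.
A cover chosen in advance leads to a cost of at least about~$2$, and so does any tree that starts with item~$2$ or item~$3$, the first items of the two lists.
A good tree must sometimes query an item only to learn which other items are mandatory.

\section{Finding a Minimum Spanning Tree}
\label{sec:mst}

Now the items are the edges of a connected multigraph, and their values are the edge weights.
A query set is feasible if some spanning tree is minimum for all weights that agree with the intervals and the answers.
For known weights, an optimum query set can be found in polynomial time~\cite{verification}.

The queries made only to learn what is mandatory are the source of hardness here.
In selection, their effect is captured by a few counts.
In a graph, they can be made to form a vertex cover of an arbitrary cubic graph.
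We use the hardness of that problem~\cite{alimonti,chlebik} in the following form, where $\tau(H)$ is the size of a minimum vertex cover.
There is a constant $\eta > 0$ such that, given a cubic graph~$H$ and a number~$t$, it is NP-hard to distinguish $\tau(H) \leq t$ from $\tau(H) > (1 + 10\eta) t$.
We may assume that $1/\eta \geq 3$ is an integer, and that $t \geq 1/\eta$.

\begin{theorem}
\label{teo:mst}
There is a constant $c > 1$ such that the following holds for minimum spanning trees under stochastic uncertainty, even with unit query costs and uniform distributions.
It is NP-hard to approximate $\opt$ within a factor~$c$.
Moreover, unless $\mathrm{NP} = \mathrm{RP}$, no polynomial-time algorithm has expected query cost at most $c \cdot \opt$ on all instances.
\end{theorem}

\begin{proof}
Let $H = (W, E)$ be a cubic graph, $\tau = \tau(H)$, $M = \eta^{-2}$ and $N = |W| + M|E|$.
We build a multigraph with $N$ edges on the vertex set $W \cup \{o\}$.
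Each $u \in W$ is joined to~$o$ by a {\em spoke} with interval $(0, 1)$.
Each edge of~$H$ is replaced by~$M$ parallel {\em copies} with interval $(\eta, N^2)$.
All costs are~$1$ and all distributions are uniform.

Some copy has weight at most~$1$ with probability at most~$1/N$.
So conditioning every copy to have weight more than~$1$ changes the expected cost of any decision tree by at most~$1$.
We analyze this conditioned distribution, with the same intervals.
The spokes then form the unique minimum spanning tree.
Call an edge of~$H$ {\em light} if the spokes of both its ends have weight at most~$\eta$, which has probability~$\eta^2$.
A query set is feasible if and only if, for every unqueried copy, its edge is light and the spokes of both ends are queried.
The copies of edges that are not light must therefore all be queried, at expected cost $\Phi = (1 - \eta^2) M |E|$.
We call all other queries {\em extra}.

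We claim that every decision tree makes at least~$\tau$ extra queries in expectation.
Let~$C$ be the random set of vertices whose spokes it queries.
If $uu' \in E$ and $u, u' \notin C$, then the tree queries all~$M$ copies of~$uu'$.
The event $u, u' \notin C$ is independent of the weights of these two spokes.
So the expected number of extra queries to copies of~$uu'$ is at least $M\eta^2 \cdot \Prob[u, u' \notin C] = \Prob[u, u' \notin C]$.
Let~$C'$ be the vertex cover obtained from~$C$ by adding one end of each uncovered edge.
The expected number of extra queries is then at least $\Exp[|C'|] \geq \tau$.

Conversely, query the spokes of a minimum vertex cover.
For each of them that has weight at most~$\eta$, also query the spokes of the three neighbors.
We now know which edges are light, and both spokes of each light edge have been queried.
We finish by querying the copies of the other edges (and everything else, should one of these copies have weight at most~$1$).
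This makes at most $(1 + 3\eta)\tau$ extra queries in expectation.

For the original distribution we conclude that
\begin{displaymath}
\Phi + \tau - 1 \leq \opt \leq \Phi + (1 + 3\eta)\tau + 1.
\end{displaymath}
Since~$H$ is cubic, $|E| \leq 3\tau$, so $\opt \leq (3M + 3)\tau$.
Let $c = 1 + \eta/(3M+3)$; then $c \cdot \opt \leq \Phi + (1 + 4\eta)\tau + 1$.
If $\tau \leq t$, this is at most $\Phi + (1 + 5\eta)t$.
If $\tau > (1 + 10\eta)t$, then $\opt > \Phi + (1 + 9\eta)t$.
This proves the first claim.

For the second claim, run the algorithm on weights sampled from the conditioned distribution, generating their bits as it reads them, and output~$C'$.
We always have $|C'| \geq \tau$, and by the above $\Exp[|C'|] \leq c \cdot \opt + 1 - \Phi \leq (1 + 4\eta)\tau + 2$.
If $\tau \leq t$, then $\Exp[|C'| - \tau] \leq 6\eta t$, so $|C'| \leq (1 + 10\eta)t$ with probability at least~$2/5$.
If $\tau > (1 + 10\eta)t$, this never happens.
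Hence $\mathrm{NP} = \mathrm{RP}$.
\qed
\end{proof}

\section{Further Questions}
\label{sec:future}

The dependence on~$\eps$ in Theorem~\ref{teo:main} is far too large for practical use.
It comes from the number of types and directions, and from the exhaustive search over bundle trees.
Is there a scheme whose running time is singly exponential in $\poly(1/\eps)$, at least for the median?

For minimum spanning trees, the constant of Theorem~\ref{teo:mst} is very close to~$1$, and a wide gap remains between it and the ratios inherited from the adversarial setting.
We would like to know whether independence allows a ratio below the adversarial lower bound of~$3/2$.
Our reduction embeds an arbitrary cubic graph, so it leaves room for an approximation scheme on planar graphs or on graphs of bounded treewidth.
The obstacle to our method is that one edge can take part in many comparisons that are all undisturbed at the same time, so the argument of Lemma~\ref{lemma:sum} no longer applies.

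\end{document}
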